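\documentclass[reqno]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\HH}{\mathsf H}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A supercritical Neumann problem in arbitrary domains]{Multiplicity of solutions to a supercritical Neumann problem in arbitrary domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $1<p<2$. We show that the equation
\[-\Delta_p u+u^{p-1}=u^{q-1},\]
with Neumann boundary conditions, has nonconstant positive solutions in every bounded $C^2$ domain of $\R^N$, for all sufficiently large $q$. No symmetry is assumed and no resonant values are excluded. The same holds for each fixed $q>p$ in all large dilations of the domain. There are at least two solutions, and their number tends to infinity if $p\ne 2N/(N+2)$. In a ball, we obtain nonradial solutions.

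For $p\ge 2N/(N+2)$ the solutions are small perturbations of the constant $1$. Below this exponent they develop narrow dips, which we find by a linking argument over a configuration space.
\end{abstract}

\maketitle

\section{Introduction}

Let $1<p<2$. This paper is about the Neumann problem
\begin{equation}\label{eq:P}
\begin{cases}
-\Delta_p u+\lambda u^{p-1}=\lambda u^{q-1}\quad&\mbox{in }\Omega,\\
u>0&\mbox{in }\Omega,\\
\partial_\nu u=0&\mbox{on }\partial\Omega,
\end{cases}
\end{equation}
where $\Omega\subset\R^N$ ($N\ge2$) is a bounded connected open set of class $C^2$, $\nu$ is its outer normal, $\lambda>0$ and $q>p$. By scaling, \eqref{eq:P} is equivalent to the problem with $\lambda=1$ in $\lambda^{1/p}\Omega$. We put no upper bound on $q$. Solutions are meant to be bounded weak solutions, so they belong to $C^{1,\alpha}(\bar\Omega)$ by \cite{Lieberman}. The question is whether there are any besides the constant $1$.

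For $p=2$, problem \eqref{eq:P} describes steady states of a chemotaxis model. When $q$ is Sobolev-subcritical, Lin, Ni and Takagi \cite{LNT} found nonconstant solutions in every domain for all large $\lambda$. Lin and Ni \cite{LN} obtained radial solutions for supercritical $q$, and raised the question of whether the subcritical picture persists for all exponents. In the supercritical range the energy is not defined on the natural Sobolev space, and most of the later work recovers compactness from symmetry and monotonicity: see \cite{ST,BNW,BGT} for the ball and \cite{CM} for domains of revolution. Without symmetry, perturbative constructions are available for slightly supercritical exponents \cite{dPMP}. The boundary layers of Malchiodi and Montenegro \cite{MM} exist for every $q$, but they are obtained only for nonresonant values of $\lambda$.

For $p\neq2$ and general supercritical $q$, all the existence results that we know concern radial solutions. The case $p>2$ is treated in \cite{CN1,BCN}. For $p<2$, the shooting method gives arbitrarily many radial solutions in large balls \cite{BCN}. Colasuonno, Noris and Verzini \cite{CNV} proved that in the unit ball there are two radially nondecreasing solutions when $q$ is large. The one with higher energy tends to $1$ as $q\to\infty$ \cite{CN2}, and the dependence on $p$ is studied in \cite{CNS}. The lack of results in the nonradial setting is pointed out in \cite{CN2}, and symmetry breaking for general supercritical nonlinearities is mentioned as open, already for $p=2$, in \cite{CNS}.

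Here we remove the symmetry assumption in the whole range $1<p<2$ and in every dimension. The regimes ``$q$ large'' and ``$\lambda$ large'' are governed by a single parameter. We set
\begin{equation}\label{eq:mu}
\mu:=\lambda\,(q-p)\,q^{p-2},\qquad p_N:=\frac{2N}{N+2}.
\end{equation}

\begin{theorem}\label{thm:main}
Let $1<p<2$ and let $k\ge1$ be an integer, with $k\le2$ if $p=p_N$. There exists $\Lambda=\Lambda(\Omega,p,k)$ such that, for all $\lambda>0$ and $q>p$ with $\mu\ge\Lambda$, problem \eqref{eq:P} has at least $k$ nonconstant solutions satisfying $u\le 1+1/q$.

Conversely, there exists $\Lambda_0=\Lambda_0(\Omega,p)>0$ such that for $\mu<\Lambda_0$ no nonconstant solution satisfies $u\le1+1/q$.
\end{theorem}

With $\lambda=1$ and $q\to\infty$, this carries the existence of two solutions from the ball \cite{CNV} to all domains, and replaces two by any number if $p\ne p_N$. With $q$ fixed and $\lambda\to\infty$, it answers the existence part of the question of Lin and Ni for the $p$-Laplacian with $1<p<2$.

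The exponent $p_N$ is the one for which the Sobolev exponent $p^*=Np/(N-p)$ equals $2$. The shape of the solutions changes when $p$ crosses it. To describe them, we use the energy
\[
I(u):=\int_\Omega\left(\frac{|\nabla u|^p}{p}+\lambda\frac{u^p}{p}-\lambda\frac{u^q}{q}\right)dx.
\]

\begin{theorem}\label{thm:shape}
Let $k$ be as in Theorem \ref{thm:main} and let $(\lambda_n,q_n)$ be such that $\mu_n\to\infty$. Along a subsequence, the $k$ solutions can be chosen so that each of them, say $u_n$, behaves as follows.
\begin{itemize}
\item[(i)] If $p\ge p_N$, then $\mu_n^{1/(2-p)}q_n(u_n-1)$ converges in $C^1(\bar\Omega)$ to a nonzero solution of
\begin{equation}\label{eq:limit}
-\Delta_p y=y\quad\mbox{in }\Omega,\qquad\partial_\nu y=0\quad\mbox{on }\partial\Omega.
\end{equation}
\item[(ii)] If $p<p_N$, then
\[
q_n(\max u_n-1)\to0,\qquad\liminf_{n\to\infty}q_n(1-\min u_n)>0,
\]
and $|\{u_n<1-\eps/q_n\}|=O(\mu_n^{-N/p})$ for every $\eps>0$. Moreover, there is $E>0$ such that, for the $j$-th solution,
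\[
q_n^p\,\mu_n^{N/p-1}\big(I(u_n)-I(1)\big)\to jE,\qquad j=1,\dots,k.
\]
\end{itemize}
\end{theorem}

Our construction also produces new solutions in the ball.

\begin{theorem}\label{thm:ball}
Let $\Omega$ be a ball and $1<p<2$. There exists $\Lambda=\Lambda(\Omega,p)$ such that \eqref{eq:P} has a nonradial solution whenever $\mu\ge\Lambda$.
\end{theorem}

The proofs use the nonlinearity only up to slightly above the constant solution. They therefore apply with no growth condition at all.

\begin{theorem}\label{thm:general}
Let $p$ and $k$ be as in Theorem \ref{thm:main}, let $a<b$, and let $\mathfrak f\in C([a,\infty))$ be of class $C^1$ near $b$, with
\[
\mathfrak f(a)=\mathfrak f(b)=0,\qquad \mathfrak f\le0\mbox{ in }[a,b],\qquad \mathfrak f'(b)>0.
\]
For every $\eps>0$ and all sufficiently large $\lambda$, the Neumann problem for $-\Delta_pu=\lambda\mathfrak f(u)$ in $\Omega$ has at least $k$ nonconstant solutions with $a\le u\le b+\eps$.
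\end{theorem}

Our starting point is the discovery in \cite[Theorem 1.2]{CNV} that, for $p<2$, the constant $1$ is a strict local minimizer on a Nehari set of radially nondecreasing functions. The reason is that the potential is quadratic near $1$, while the gradient term has the lower degree $p$. This suggests looking for solutions whose energy is just above $I(1)$. For them the exponent that matters is $2$, whatever the value of $q$.

If $p>p_N$, the limit problem \eqref{eq:limit} is subcritical and odd. We reduce it to a sphere as in \cite{SW}, and show that any finite number of its critical levels survive a perturbation which is not odd. This is an adaptation of the classical argument of \cite{BB,Struwe}. If $p=p_N$, we work below the first level of noncompactness, using the effect of the mean curvature known from \cite{DN}.

The main difficulty is the case $p<p_N$, where \eqref{eq:limit} is itself supercritical. Here we use the nonlinearity \emph{below} the constant. As a function of $q(1-u)$, it is supercritical at zero and bounded at infinity. It thus falls in the zero mass case of Berestycki and Lions \cite{BL}, and has a ground state in $\R^N$, of energy $E$, which represents a dip of $u$. We truncate the nonlinearity at $1+\delta/q$ with $\delta$ \emph{small}. Supercriticality then works in our favor: the smaller $\delta$ is, the larger the norm that a solution needs in order to reach the truncation (Lemma \ref{lem:inactive}). The truncated problem does not satisfy the Ambrosetti--Rabinowitz condition, so we control the norm by an asymptotic Pohozaev identity, which confines the deformation flow to a fixed ball.

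We find critical points near the level $kE$ from the fact that the energy of $k$ dips drops when two of them collide or one approaches $\partial\Omega$. Multi-peak solutions of subcritical Neumann problems were constructed by reduction methods in \cite{GW}; see \cite{Demuth} for a recent reduction in a zero mass case. Such methods need a nondegenerate ground state, which is not available to us. Our argument is closer to the variational gluing of \cite{BT} and to the use of configuration spaces in \cite{BC}, and it does not involve the linearized operator. We do not know whether the restriction $k\le2$ for $p=p_N$ can be removed, and we do not treat $p\ge2$.

\medskip

In Section \ref{sec:normal} we normalize the problem and prove an $L^\infty$ estimate. Section \ref{sec:small} deals with $p\ge p_N$. For $p<p_N$, the estimates on the truncated problem are in Section \ref{sec:truncated} and the linking argument is in Section \ref{sec:dips}. The four theorems are deduced in Section \ref{sec:proofs}. Throughout, $\|\cdot\|_r$ is the $L^r$ norm, $\bar w$ is the mean value of $w$, and $p'=p/(p-1)$.

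\section{Normalized problem and an \texorpdfstring{$L^\infty$}{L-infinity} estimate}\label{sec:normal}

The substitution $u=1+v/q$ turns the equation in \eqref{eq:P} into $-\Delta_pv=\mu\,\mathsf g_q(v)$, with $\mu$ as in \eqref{eq:mu} and
\[
\mathsf g_q(s):=\frac{q}{q-p}\left[\Big(1+\frac sq\Big)^{q-1}-\Big(1+\frac sq\Big)^{p-1}\right]\quad\mbox{for }s>-q.
\]
We set $\mathsf g_q(s):=0$ for $s\le-q$. To get results that are uniform in $q$, we work with sequences of nonlinearities. We call $(\mu_n,g_n)$ \emph{admissible} if $\mu_n\to\infty$ and, for some $s_0,C_0>0$, the functions $g_n\in C((-\infty,s_0])\cap C^1([-s_0,s_0])$ satisfy
\begin{itemize}
\item[$(g_1)$] $g_n(0)=0$, $g_n'(0)=1$, and $g_n$ converges to a function $g$, both in $C^1([-s_0,s_0])$ and locally uniformly in $(-\infty,s_0]$;
\item[$(g_2)$] $-C_0\le g_n\le0$ in $(-\infty,0]$.
\end{itemize}
For such a sequence we look for weak solutions $v\in W^{1,p}(\Omega)$ of
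\begin{equation}\label{eq:Pn}
-\Delta_pv=\mu_ng_n(v),\quad v\le s_0\quad\mbox{in }\Omega,\qquad\partial_\nu v=0\quad\mbox{on }\partial\Omega.
\end{equation}

\begin{lemma}\label{lem:gq}
There is $C=C(p)$ such that $|\mathsf g_q|\le C$ and $\mathsf g_q'\le C$ in $(-q,1]$ for all $q>p$. Every sequence $(\mathsf g_{q_n})$ has a subsequence satisfying $(g_1)$ and $(g_2)$ with $s_0=1/2$.
\end{lemma}
\begin{proof}
With $u=1+s/q>0$ we have
\[
\mathsf g_q(s)=\frac{q\log u}{q-p}\int_p^qu^{r-1}dr,\qquad
\mathsf g_q'(s)=\frac1{q-p}\int_p^qu^{r-2}\big(1+(r-1)\log u\big)dr.
\]
If $0\le s\le1$, then $q\log u\le1$, so $0\le\mathsf g_q\le e$ and $\mathsf g_q'\le2e$. Let $-q<s<0$. Then $\mathsf g_q<0$. Moreover $|\mathsf g_q|\le2$ if $q\ge2p$, and $|\mathsf g_q|\le2p\,u^{p-1}|\log u|$ if $q\le 2p$. The integrand in $\mathsf g_q'$ can be positive only if $u>e^{-1/(p-1)}$, and it is then at most $1/u$. This proves the bounds.

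Now let $q_n\to\bar q\in[p,\infty]$. The formulas above give $(g_1)$. The limit is $e^s-1$ if $\bar q=\infty$, it is $\mathsf g_{\bar q}$ if $p<\bar q<\infty$, and it is $p\,u^{p-1}\log u$, with $u=1+s/p$ and extended by zero, if $\bar q=p$.
\end{proof}

All truncations will be removed by the following form of De Giorgi's iteration.

\begin{lemma}\label{lem:DG}
Let $r>p$. There is $\eps_0=\eps_0(p,r)>0$ with the following property. If $y\in L^r$ and $A,L>0$ satisfy
\[
\|(y-l)^+\|_r^p\le A\int_{\{y>l\}}y^r\,dx\quad\mbox{for all }l\ge L,\qquad A\|(y-L)^+\|_r^{r-p}\le\eps_0,
\]
then $y\le2L$ a.e.
\end{lemma}
\begin{proof}
Let $l_j=(2-2^{-j})L$ and $Y_j=\|(y-l_j)^+\|_r$. On $\{y>l_{j+1}\}$ we have $y\le2^{j+2}(y-l_j)$, so that $Y_{j+1}^p\le A\,2^{(j+2)r}Y_j^r$. Put $\vartheta=2^{-r/(r-p)}$ and $\eps_0=4^{-r}\vartheta^p$. By induction, $Y_j\le\vartheta^jY_0\to0$.
\end{proof}

\section{Existence of small solutions for \texorpdfstring{$p\ge p_N$}{p >= pN}}\label{sec:small}

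In this section $p_N\le p<2$, so that $W^{1,p}(\Omega)\subset L^2(\Omega)$. If $p>p_N$, let $S_+:=\infty$. If $p=p_N$, let $S_+:=2^{-p/N}S$, where $S$ is the best constant in the inequality $S\|\varphi\|_2^p\le\|\nabla\varphi\|_p^p$ on $\R^N$. For every $S'<S_+$ there is $\varsigma>0$ such that
\begin{equation}\label{eq:sob}
S'\|\varphi\|_2^p\le\|\nabla\varphi\|_p^p\qquad\mbox{if }\varphi\in W^{1,p}(\Omega)\mbox{ and }|\{\varphi\ne0\}|\le\varsigma.
\end{equation}
For $p>p_N$ this follows from H\"older's inequality and the embedding into some $L^r$ with $r>2$. For $p=p_N$ it follows from H\"older's inequality and Cherrier's inequality \cite{Cherrier}: for every $\eps>0$,
$\|\varphi\|_2^p\le(S_+^{-1}+\eps)\|\nabla\varphi\|_p^p+C_\eps\|\varphi\|_p^p$ in $W^{1,p}(\Omega)$.

For $0<\sigma<(2-p)/p$, let $\mathcal H_\sigma$ be the set of $h\in C^1(\R)$ with $h(0)=0$ and $|h'-1|\le\sigma$. We study the perturbation of \eqref{eq:limit} given by
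\begin{equation}\label{eq:h}
-\Delta_py=h(y)\quad\mbox{in }\Omega,\qquad\partial_\nu y=0\quad\mbox{on }\partial\Omega.
\end{equation}
Its energy is $\mathcal E_h(y):=\frac1p\|\nabla y\|_p^p-\int_\Omega H(y)\,dx$, where $H(s):=\int_0^sh$. Let $X$ be the space of $w\in W^{1,p}(\Omega)$ with $\bar w=0$, normed by $\|\nabla w\|_p$, and let $\Sigma$ be its unit sphere. With $\beta:=p/(2-p)$, we define
\[
\Phi(w):=\Big(\frac1p-\frac12\Big)\|w\|_2^{-2\beta}\quad(w\in\Sigma),\qquad c_0:=\inf_\Sigma\Phi,\qquad c_*:=\Big(\frac1p-\frac12\Big)S_+^{\frac2{2-p}}.
\]

\begin{lemma}\label{lem:reduction}
Let $h\in\mathcal H_\sigma$ and $w\in X\setminus\{0\}$. On $\{tw+s:t\ge0,\ s\in\R\}$ the functional $\mathcal E_h$ has a unique maximum point $\pi_h(w)=tw+s$, and $t>0$. The function $\Phi_h:=\mathcal E_h\circ\pi_h$ is of class $C^1$, with $\Phi_h'(w)=t\,\mathcal E_h'(\pi_h(w))|_X$. For $w\in\Sigma$,
\begin{gather}
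\frac1{1+\sigma}\le t^{2-p}\|w\|_2^2\le\frac1{1-\sigma},\qquad\|\pi_h(w)\|_2^2\le\frac{1+\sigma}{1-\sigma}\,t^2\|w\|_2^2,\label{eq:t}\\
(1+\sigma)^{-\beta}\Phi(w)\le\Phi_h(w)\le(1-\sigma)^{-\beta}\Phi(w).\label{eq:compare}
\end{gather}
\end{lemma}
\begin{proof}
We may assume $w\in\Sigma$. The function $(t,s)\mapsto\int_\Omega H(tw+s)\,dx$ is of class $C^2$, and its Hessian lies between $(1\mp\sigma)\operatorname{diag}(\|w\|_2^2,|\Omega|)$. Its minimum $Q(t)$ over $s$ is therefore attained at a single point. Moreover $Q\in C^2$, $Q(0)=Q'(0)=0$, and $Q''$ lies between $(1\mp\sigma)\|w\|_2^2$. Since $1-\sigma>(p-1)(1+\sigma)$, we have $tQ''>(p-1)Q'$ for $t>0$. So $Q'(t)/t^{p-1}$ increases strictly from $0$ to $\infty$, and $t^p/p-Q(t)$ has a unique maximum point, which is positive.

The bounds on $Q''$ give \eqref{eq:compare} and the first part of \eqref{eq:t}. The second part follows from $(1-\sigma)\|\pi_h(w)\|_2^2\le2Q(t)$. The maximum point $(t,s)$ is unique and locally bounded in $w$, hence continuous. If $(\tilde t,\tilde s)$ corresponds to $\tilde w$, then
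\[
\mathcal E_h(t\tilde w+s)-\mathcal E_h(tw+s)\le\Phi_h(\tilde w)-\Phi_h(w)\le\mathcal E_h(\tilde t\tilde w+\tilde s)-\mathcal E_h(\tilde tw+\tilde s),
\]
and the mean value theorem yields the formula for $\Phi_h'$.
\end{proof}

From now on we restrict $\Phi_h$ to $\Sigma$. As $\Phi_h$ is $0$-homogeneous, its tangential derivative and its full derivative have comparable norms. Also, $\mathcal E_h'(\pi_h(w))$ vanishes on constants. Hence $\pi_h$ maps distinct critical points of $\Phi_h$ on $\Sigma$ to distinct nonconstant solutions of \eqref{eq:h}.

\begin{lemma}\label{lem:compact}
For every $c<c_*$ there exist $\sigma_c,C_c>0$ with the following properties.
\begin{itemize}
\item[(i)] If $h_n\in\mathcal H_{\sigma_c}$, $w_n\in\Sigma$, $\Phi_{h_n}(w_n)\le c$ and $\Phi_{h_n}'(w_n)\to0$, then along a subsequence $w_n$ and $\pi_{h_n}(w_n)$ converge in $W^{1,p}(\Omega)$ to nonconstant functions.
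\item[(ii)] If $h\in\mathcal H_{\sigma_c}$ and $w$ is a critical point with $\Phi_h(w)\le c$, then $\|\pi_h(w)\|_\infty\le C_c$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Write $y_n=\pi_{h_n}(w_n)=t_nw_n+s_n$. By \eqref{eq:t} and \eqref{eq:compare}, $t_n$ is bounded away from $0$ and $\infty$, $y_n$ is bounded in $W^{1,p}(\Omega)$, and $\|y_n\|_2^{2-p}\le(1+O(\sigma_c))\|w_n\|_2^{-p}$. Since $c<c_*$, we can choose $\sigma_c$ and $S''<S'<S_+$, independent of the sequence, so that
\[
(1+\sigma_c)\|y_n\|_2^{2-p}\le S''.
\]
We have $\mathcal E_{h_n}'(y_n)\to0$, and we may assume $y_n\to y$ weakly and a.e. For $l$ larger than a fixed constant, \eqref{eq:sob} applies to $\varphi_n=(y_n-l)^+$. Testing with $\varphi_n$, we find
\begin{align*}
S'\|\varphi_n\|_2^p&\le(1+\sigma_c)\int_\Omega(\varphi_n+l)\varphi_n\,dx+o(1)\\
&\le S''\|\varphi_n\|_2^p+2l\,|\{y_n\ge l\}|^{1/2}\|\varphi_n\|_2+o(1).
\end{align*}
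Hence $\limsup_n\|\varphi_n\|_2^p\le Cl\,|\{y\ge l\}|^{1/2}$, which tends to $0$ as $l\to\infty$ because $y\in L^2$. The same holds for $-y_n$, so $y_n\to y$ in $L^2$. Testing with $y_n-y$ gives $\int_\Omega|\nabla y_n|^{p-2}\nabla y_n\cdot\nabla(y_n-y)\,dx\to0$. Thus $y_n\to y$ in $W^{1,p}(\Omega)$, and $w_n=(y_n-\bar y_n)/t_n$ converges as well.

(ii) By (i), the solutions $y=\pi_h(w)$ in question form a relatively compact subset of $L^2$. So $\|(|y|-L)^+\|_2\to0$ as $L\to\infty$, uniformly in $y$. The test above also gives $S'\|(y-l)^+\|_2^p\le2\int_{\{y>l\}}y^2dx$, and similarly for $-y$. We conclude by Lemma \ref{lem:DG} with $r=2$.
\end{proof}

Inequalities such as the next one are known, cf. \cite{DN}. We include the short proof in our case.

\begin{lemma}\label{lem:strict}
We have $0<c_0<c_*$.
\end{lemma}
\begin{proof}
Only the upper bound for $p=p_N$ needs a proof. In this case $N\ge3$. Put the origin at a point of $\partial\Omega$ where an enclosing sphere touches $\bar\Omega$. The mean curvature is positive there, so the fraction of $\partial B_r$ contained in $\Omega$ is $\frac12(1-\kappa r+o(r))$, with $\kappa>0$.

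The constant $S$ is attained by $U=(1+|x|^{p'})^{-N/2}$, and $|\nabla U|^p=C|x|^{p'}U^2$. As $p'>2$, the functions $U$, $|x|U^2$ and $|x||\nabla U|^p$ are integrable. Let $\alpha_1$ and $\alpha_2$ be the averages of $|x|$ with weights $|\nabla U|^p$ and $U^2$, respectively. The ratio of these weights increases with $|x|$, so $\alpha_1\ge\alpha_2>0$. For $U_\ell=\ell^{-N/2}U(\cdot/\ell)$ we have $\int_\Omega U_\ell\,dx=O(\ell^{N/2})$. By dominated convergence, as $\ell\to0$,
\[
\frac{\|\nabla U_\ell\|_{L^p(\Omega)}^p}{\|U_\ell-\bar U_\ell\|_{L^2(\Omega)}^p}=S_+\Big(1-\kappa\big(\alpha_1-\tfrac p2\alpha_2\big)\ell+o(\ell)\Big)<S_+.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:many}
Let $k$ be as in Theorem \ref{thm:main}. There exist $c<c_*$ and $\sigma>0$ such that, for every $h\in\mathcal H_\sigma$, the functional $\Phi_h$ has at least $k$ critical points in $\{\Phi_h\le c\}$, one of which is a global minimizer.
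\end{lemma}
\begin{proof}
A minimizer exists for small $\sigma$ by Ekeland's principle and Lemmas \ref{lem:compact} and \ref{lem:strict}. For $c\in(c_0,c_*)$, let $i(c)$ be the supremum of the integers $j\ge0$ for which there is an odd continuous map $\mathbb S^j\to\{\Phi\le c\}$.

We claim that $i(c)<\infty$. Let $(e_j)$ be a basis of $L^2(\Omega)$, and suppose that for every $j$ some $w_j\in\{\Phi\le c\}$ is orthogonal to $e_1,\dots,e_j$. Then $w_j\rightharpoonup0$ in $X$, so $w_j\to0$ in measure. Applying \eqref{eq:sob} to $(|w_j|-\eps)^+$ and letting $\eps\to0$, we get $\liminf\Phi(w_j)\ge c_*$, which is false. Hence, for some $j$, there is an odd continuous map from $\{\Phi\le c\}$ to $\R^j\setminus\{0\}$. The claim follows from the Borsuk--Ulam theorem.

Since $i$ is nondecreasing and integer valued, every subinterval of $(c_0,c_*)$ contains numbers $a<d<b$ with $i(a)=i(b)=:j$. Fix an odd continuous map $\phi:\mathbb S^j\to\{\Phi\le a\}$. It is not null-homotopic in $\{\Phi\le b\}$. Otherwise it would extend to a hemisphere of $\mathbb S^{j+1}$, and then by oddness to all of $\mathbb S^{j+1}$. By \eqref{eq:compare}, for small $\sigma$,
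\[
\{\Phi\le a\}\subset\{\Phi_h\le d\}\subset\{\Phi<b\}.
\]
We use the deformation theorem on the complete $C^1$ manifold $\Sigma$, see \cite{CDM}: if $[d_1,d_2]$ contains no critical value and the Palais--Smale condition holds there, then $\{\Phi_h\le d_2\}$ can be deformed into $\{\Phi_h\le d_1\}$ without increasing $\Phi_h$.
\smallskip

\noindent\underline{\it Case 1}: $p>p_N$, so that $c_*=\infty$. The sphere $\Sigma$ is contractible. Hence $\phi$ is null-homotopic in $\{\Phi\le b'\}$ for some $b'>b$, and therefore in $\{\Phi_h\le b'+1\}$ for small $\sigma$. If $[d,b'+1]$ contained no critical value of $\Phi_h$, then $\phi$ would be null-homotopic in $\{\Phi_h\le d\}$, which is impossible. We repeat the construction with $a>b'+1$, and so on. This gives $k$ disjoint intervals, each containing a critical value when $\sigma$ is small.
\smallskip

\noindent\underline{\it Case 2}: $p=p_N$. Suppose that a minimizer $w_0$ is the only critical point in $\{\Phi_h\le d\}$. For every small $\eps>0$, the map $\phi$ is then homotopic in $\{\Phi_h\le d\}$ to a map with values in $\{\Phi_h\le\Phi_h(w_0)+\eps\}$. By Ekeland's principle and Lemma \ref{lem:compact}, these sets shrink to $w_0$ as $\eps\to0$. A small neighborhood of $w_0$ can be contracted in $\{\Phi<b\}$ along normalized segments. This is again a contradiction.
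\end{proof}

The next lemma has a counterpart for $p=2$ in \cite{GiW}.

\begin{lemma}\label{lem:nonradial}
If $\Omega$ is a ball and $\sigma$ is small, no minimizer of $\Phi_h$, $h\in\mathcal H_\sigma$, is radial.
\end{lemma}
\begin{proof}
By \eqref{eq:compare} it suffices to show that the infimum of $\Phi$ over radial functions exceeds $c_0$. We may assume that $\Omega$ is the unit ball $B$. If the two infima are equal, Ekeland's principle and Lemma \ref{lem:compact} give a radial minimizer of $\Phi$. A multiple $y\in C^1(\bar B)$ of it solves \eqref{eq:limit}. With $\xi=|y'|^{p-2}y'$,
\[
y'=|\xi|^{p'-2}\xi,\qquad\xi'=-\frac{N-1}r\xi-y,\qquad\xi(1)=0.
\]
This system is locally Lipschitz because $p'>2$. Hence $y(1)\ne0$, and we may assume $y(1)>0$. Then $0<y(r)<y(1)$ for $r<1$ close to $1$.

Extend $y$ by $y(1)$ outside $B$, and let $y_a=y(\cdot+a)|_B$ for a small vector $a\ne0$. Clearly $\|\nabla y_a\|_p\le\|\nabla y\|_p$. The sets $A=B\setminus(B+a)$ and $(B+a)\setminus B$ have the same measure. With $d=\int_A(y(1)-y)\,dx>0$, it follows that $\int_By_a\,dx=d$ and
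\[
\|y_a-\bar y_a\|_2^2\ge\|y\|_2^2+y(1)\,d-\frac{d^2}{|B|}>\|y\|_2^2
\]
for small $a$. This contradicts minimality.
\end{proof}

\begin{proposition}\label{prop:small}
Let $p\ge p_N$, let $k$ be as in Theorem \ref{thm:main}, and let $(\mu_n,g_n)$ be admissible. For $n$ large, \eqref{eq:Pn} has $k$ nonconstant solutions. For each of them, $\mu_n^{1/(2-p)}v_n$ converges in $C^1(\bar\Omega)$, along a subsequence, to a nonzero solution of \eqref{eq:limit}. If $\Omega$ is a ball, one of them is nonradial.
\end{proposition}
\begin{proof}
Take $c$ from Lemma \ref{lem:many} and $C_c$ from Lemma \ref{lem:compact}, and put $\eps_n=\mu_n^{-1/(2-p)}\to0$. Define $h_n(s)=g_n(\eps_ns)/\eps_n$ for $|s|\le C_c$, and extend it affinely on both sides to a $C^1$ function. By $(g_1)$, $\sup|h_n'-1|\to0$. For $n$ large we thus have $k$ nonconstant solutions $y_n$ of \eqref{eq:h} with $h=h_n$ and $|y_n|\le C_c$. The functions $v_n=\eps_ny_n$ solve \eqref{eq:Pn}. The convergence follows from Lemma \ref{lem:compact}(i) and the $C^{1,\alpha}$ estimates of \cite{Lieberman}. The last assertion follows from Lemma \ref{lem:nonradial}.
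\end{proof}

\section{Truncated problem and a priori estimates for \texorpdfstring{$p<p_N$}{p < pN}}\label{sec:truncated}

In this section and the next one, $p<p_N$, that is, $p^*<2$. We write $\theta:=p^*/p>1$ and fix an admissible sequence $(\mu_n,g_n)$. Let
\[
R_n:=\mu_n^{1/p},\qquad D_n:=R_n\Omega,\qquad z(x):=-v(x/R_n).
\]
The equation in \eqref{eq:Pn} becomes $-\Delta_pz=-g_n(-z)$ in $D_n$, and dips of $v$ become peaks of $z$. For a small $\delta\in(0,s_0]$ we truncate the nonlinearity by setting
\[
f_n(s):=-g_n(\min\{-s,\delta\}),\qquad f(s):=-g(\min\{-s,\delta\}).
\]
Let $F_n$ and $F$ be the primitives vanishing at $0$. They are nonnegative if $\delta$ is small. By $(g_1)$ and $(g_2)$, with $C$ independent of $n$ and $\delta$,
\begin{equation}\label{eq:f}
\begin{aligned}
&0\le f_n(s)\le C\min\{s,1\}&&\mbox{for }s\ge0,\\
&|f_n(s)|\le C\min\{|s|,\delta\}\le C\delta^{2-p^*}|s|^{p^*-1}&&\mbox{for }s\le0,
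\end{aligned}
\end{equation}
and likewise for $f$. In particular $F_n,F\le C\Gamma$, where $\Gamma(s):=\min\{s^2,|s|\}$. Since $\Gamma(s)=o(|s|^{p^*})$ both at zero and at infinity,
\begin{equation}\label{eq:FnF}
\sup_{s\ne0}|s|^{-p^*}|F_n(s)-F(s)|\to0.
\end{equation}

We first study the problem in the whole space. Let $\mathcal D:=\{W\in L^{p^*}(\R^N):\nabla W\in L^p(\R^N)\}$ and
\[
V:=\sup\left\{\int_{\R^N}F(W)\,dx\ :\ W\in\mathcal D,\ W\ge0,\ \|\nabla W\|_p\le1\right\}\in(0,\infty).
\]
This number does not depend on $\delta$. We always take $\delta$ so small that
\begin{equation}\label{eq:V}
\int_{\R^N}F(W)\,dx\le V\|\nabla W\|_p^{p^*}\qquad\mbox{for all }W\in\mathcal D.
\end{equation}
This is possible: for $W\ge0$ the inequality follows by dilation, for $W\le0$ it follows from \eqref{eq:f} and Sobolev's inequality, and the two estimates add up because $\theta>1$. The function $\psi(m):=m/p-Vm^\theta$ has a unique maximum point $M$ in $[0,\infty)$, and
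\begin{equation}\label{eq:ME}
p^*VM^{\theta-1}=1,\qquad E:=\psi(M)=\frac MN.
\end{equation}

\begin{lemma}\label{lem:Z}
There is a positive, radial, nonincreasing $Z\in\mathcal D\cap L^1(\R^N)$, independent of $\delta$, such that $\|\nabla Z\|_p^p=M$ and the following holds. Let $Z_t:=Z(\cdot/t)$ and $e_t:=\frac1p|\nabla Z_t|^p-F(Z_t)$. Then $\int_{\R^N}e_t\,dx=\psi(t^{N-p}M)$, and there is $r_0\ge1$ such that $e_t(x)$ is positive and continuous for $|x|\ge r_0$ and $t\in[\frac12,2]$.
\end{lemma}
\begin{proof}
As in \cite{BL}, by symmetrization we can take a maximizing sequence for $V$ that is radial and nonincreasing. It is then bounded by $C|x|^{-N/p^*}$, whose square is integrable at infinity. It also converges in $L^1_{\rm loc}$ along a subsequence, and $F$ is Lipschitz. So the limit is a maximizer. Let $Z$ be its dilation with $\|\nabla Z\|_p^p=M$. Every $Z_t$ gives equality in \eqref{eq:V}, which yields the value of $\int e_t\,dx$. By \eqref{eq:ME}, the Euler--Lagrange equation is $-\Delta_pZ=f(Z)$, that is,
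\begin{equation}\label{eq:ode}
r^{N-1}|Z'(r)|^{p-1}=\int_0^rs^{N-1}f(Z(s))\,ds.
\end{equation}
The right-hand side is nondecreasing and not identically zero. Hence $Z'<0$ for large $r$, and $Z>0$.

Suppose that $Z=O(r^{-a})$ at infinity, with $p<a<N$. Then \eqref{eq:ode} gives $Z=O(r^{-(a-p)/(p-1)})$. The map $a\mapsto(a-p)/(p-1)$ has the repelling fixed point $p/(2-p)$. We can start from $a=N/p^*$, which is larger than $p/(2-p)$ precisely because $p<p_N$. So the bound holds for all $a<N$, and then for all $a<(N-p)/(p-1)$. The last number exceeds $N$, since $p<2N/(N+1)$. Therefore $Z\in L^1$, and \eqref{eq:ode} has a finite positive limit. Thus, for large $r$,
\[
|Z'|^p\ge c\,r^{-\frac{(N-1)p}{p-1}},\qquad F(Z)\le CZ^2\le Cr^{-\frac{2(N-p)}{p-1}}.
\]
As $2(N-p)>(N-1)p$, we have $F(Z)=o(|Z'|^p)$, and the last assertion follows.
\end{proof}

The energy of the truncated problem is the $C^1$ functional
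\[
J_n(z):=\int_{D_n}\left(\frac{|\nabla z|^p}p-F_n(z)\right)dx,\qquad z\in W^{1,p}(D_n).
\]
We use the norm
\[
\|z\|_{(n)}:=\|\nabla z\|_p+|\tau(z)|,\qquad\tau(z):=|D_n|^{-1/2}\int_{D_n}z\,dx,
\]
and denote the dual norm by $\|\cdot\|_*$. A sequence $z_n\in W^{1,p}(D_n)$, possibly defined only along a subsequence, is called \emph{bounded} if $\sup\|z_n\|_{(n)}<\infty$. The norms $\|\nabla\cdot\|_p$ and $\|\cdot\|_{p^*}$ scale in the same way. Hence the Sobolev--Poincar\'e constant of $D_n$ does not depend on $n$. For the same reason, $z-\bar z$ has an extension $w\in\mathcal D$ with
\begin{equation}\label{eq:ext}
\|w\|_{L^{p^*}(\R^N)}+\|\nabla w\|_{L^p(\R^N)}\le C(\Omega,p)\|\nabla z\|_{L^p(D_n)}.
\end{equation}
The next lemma says that constants decouple from the rest.

\begin{lemma}\label{lem:split}
Let $\|w_n\|_{L^{p^*}(D_n)}$ and $\tau_n\in\R$ be bounded, and let $b_n=\tau_n|D_n|^{-1/2}$. Then $|D_n|^{-1/2}\|w_n\|_{L^1(D_n)}\to0$, and
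\begin{gather*}
|D_n|^{-1/2}\int_{D_n}f_n(w_n+b_n)\,dx=\tau_n+o(1),\\
\int_{D_n}F_n(w_n+b_n)\,dx=\int_{D_n}F(w_n)\,dx+\frac{\tau_n^2}2+o(1).
\end{gather*}
\end{lemma}
\begin{proof}
By H\"older's inequality, $|D_n|^{-1/2}\|w_n\|_1\le C|D_n|^{1/2-1/p^*}\to0$. By $(g_1)$ and \eqref{eq:f}, we have $|f_n(s+b)-f_n(b)|\le C|s|$ for all $s\in\R$ and $|b|\le\delta/2$. Integrating in $b$, we get $|F_n(s+b)-F_n(s)-F_n(b)|\le C|s||b|$. Finally, $f_n(b_n)=b_n(1+o(1))$ and $F_n(b_n)=\frac12b_n^2(1+o(1))$. Together with \eqref{eq:FnF}, these facts give both formulas.
\end{proof}

We need a concentration-compactness statement in the spirit of \cite{Lions,FM}. For an open set $\HH$, we write $D_n-x_n\to\HH$ if every compact subset of $\HH$ is eventually contained in $D_n-x_n$, and every compact subset of $\R^N\setminus\overline\HH$ is eventually disjoint from it. Since $\partial\Omega$ is of class $C^1$, every sequence $x_n\in D_n$ has a subsequence for which this holds with $\HH$ equal to $\R^N$ or to a half-space.

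\begin{lemma}\label{lem:profiles}
Let $(z_n)$ be bounded, let $w_n$ extend $z_n-\bar z_n$ as in \eqref{eq:ext}, and let $\eps>0$. Along a subsequence there are finitely many sequences $x_n^l\in D_n$, with mutual distances tending to infinity, such that $D_n-x_n^l\to\HH^l$,
\[
w_n(\cdot+x_n^l)\to W^l\quad\mbox{weakly in }\mathcal D,\mbox{ in }L^p_{\rm loc}\mbox{ and a.e.},
\]
and, for both $P=\Gamma$ and $P=F$,
\begin{equation}\label{eq:profiles}
\limsup_{n\to\infty}\int_{D_n}P(w_n)\,dx\le\sum_l\int_{\HH^l}P(W^l)\,dx+\eps.
\end{equation}
\end{lemma}
\begin{proof}
Divide $\R^N$ into unit cubes $Q$, and let $a_Q=\int_Q(|\nabla w_n|^p+|w_n|^{p^*})\,dx$, so that $\sum_Qa_Q\le C$. For every $\alpha>0$,
\[
\Gamma(s)\le(2\alpha)^{2-p^*}|s|^{p^*}+2^{p^*}\big((|s|-\alpha)^+\big)^{p^*}.
\]
If $a_Q\le\alpha^{p^*}$, the mean of $w_n$ on $Q$ has modulus at most $\alpha$. The Sobolev--Poincar\'e inequality on $Q$ then gives
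\[
\int_Q\Gamma(w_n)\,dx\le C\alpha^{2-p^*}a_Q+Ca_Q^\theta\le C\big(\alpha^{2-p^*}+\alpha^{p^*(\theta-1)}\big)a_Q.
\]
For small $\alpha$, these cubes contribute at most $\eps$ to $\int P(w_n)\,dx$. The number of the other cubes is bounded. Along a subsequence, those that meet $D_n$ form finitely many clusters of bounded diameter whose mutual distances tend to infinity. Choose $x_n^l\in D_n$ in the $l$-th cluster and pass to a further subsequence. As $P$ is Lipschitz and nonnegative, \eqref{eq:profiles} follows from the convergence in $L^p_{\rm loc}$.
\end{proof}

We call the $W^l$ \emph{profiles} of $(z_n)$, and $m_l:=\int_{\HH^l}|\nabla W^l|^pdx$ their \emph{masses}. By weak lower semicontinuity, $\sum_lm_l\le\liminf\|\nabla z_n\|_p^p$. For $z\in W^{1,p}(D_n)$, let $\omega_z$ be the measure on $\bar\Omega$ obtained by pushing $|\nabla z|^pdx$ forward under $x\mapsto x/R_n$.

\begin{lemma}\label{lem:lower}
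If $(z_n)$ is bounded, $\tau(z_n)=0$ and $\omega_{z_n}\rightharpoonup\omega$ as measures on $\bar\Omega$, then
\[
\liminf_{n\to\infty}J_n(z_n)\ge\frac{\omega(\bar\Omega)}p-V\sum_{\xi\in\Omega}\omega(\{\xi\})^\theta-2^{\theta-1}V\sum_{\xi\in\partial\Omega}\omega(\{\xi\})^\theta.
\]
\end{lemma}
\begin{proof}
Pass to a subsequence realizing the lower limit, apply Lemma \ref{lem:profiles}, and assume that $x_n^l/R_n\to\xi_l$. By \eqref{eq:V}, $\int_{\HH^l}F(W^l)\,dx\le Vm_l^\theta$ if $\HH^l=\R^N$, which is the case when $\xi_l\in\Omega$. If $\HH^l$ is a half-space, even reflection gives the bound $\frac12V(2m_l)^\theta$. By weak lower semicontinuity, $\sum_{l:\,\xi_l=\xi}m_l\le\omega(\{\xi\})$ for every $\xi$. We conclude by \eqref{eq:profiles} and Lemma \ref{lem:split}, since $\theta>1$ and $\eps$ is arbitrary.
\end{proof}

The following asymptotic Pohozaev inequality replaces the Ambrosetti--Rabinowitz condition.

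\begin{lemma}\label{lem:pohozaev}
Let $(z_n)$ be bounded and $\|J_n'(z_n)\|_*\to0$. Then every profile satisfies $\int_{\HH^l}F(W^l)\,dx=m_l/p^*$. Moreover,
\[
\tau(z_n)\to0\qquad\mbox{and}\qquad\|\nabla z_n\|_p^p\le NJ_n(z_n)+o(1).
\]
\end{lemma}
\begin{proof}
Testing with the constant $|D_n|^{-1/2}$, which has norm $1$, we get $\tau(z_n)\to0$ from Lemma \ref{lem:split}.

Fix a profile, drop the index $l$, and translate so that $x_n=0$. Let $\mathcal A(\xi)=|\xi|^{p-2}\xi$ and $0\le\chi\in C_c^\infty(\R^N)$. We test with the bounded sequence $\chi(w_n-W)$. The functions $f_n$ are uniformly bounded, $w_n\to W$ in $L^p_{\rm loc}$, and $1_{D_n}\chi\mathcal A(\nabla W)$ converges strongly in $L^{p'}$. Hence
\[
\int_{D_n}\chi\,\big(\mathcal A(\nabla w_n)-\mathcal A(\nabla W)\big)\cdot\nabla(w_n-W)\,dx\to0.
\]
By strict monotonicity of $\mathcal A$, along a subsequence $\nabla w_n\to\nabla W$ a.e. in $\HH$. Since $\bar z_n\to0$, we can pass to the limit and obtain
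\[
\int_\HH\mathcal A(\nabla W)\cdot\nabla\varphi\,dx=\int_\HH f(W)\varphi\,dx\qquad\mbox{for all }\varphi\in C_c^\infty(\R^N).
\]
If $\HH$ is a half-space, replace $W$ by the even reflection of $W|_\HH$. In both cases $W\in\mathcal D$ solves $-\Delta_pW=f(W)$ in $\R^N$. The right-hand side is bounded, so $W$ is locally bounded and of class $C^1$ \cite{Tolksdorf}. By \cite{DMS}, $C^1$ solutions satisfy
\[
\int_{\R^N}\mathcal A(\nabla W)\cdot DY\,\nabla W\,dx=\int_{\R^N}\Big(\frac{|\nabla W|^p}p-F(W)\Big)\operatorname{div}Y\,dx
\]
for all $Y\in C_c^1(\R^N;\R^N)$. Take $Y=\chi(x/L)x$, with $\chi=1$ near $0$, and let $L\to\infty$. We get $p^*\int F(W)\,dx=\int|\nabla W|^pdx$, which is the first assertion.

By \eqref{eq:profiles}, for every $\eps>0$ each subsequence has a further subsequence along which $\limsup\int_{D_n}F(w_n)\,dx\le\frac1{p^*}\liminf\|\nabla z_n\|_p^p+\eps$. The last assertion follows from Lemma \ref{lem:split}, because $\frac1p-\frac1{p^*}=\frac1N$.
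\end{proof}

\begin{lemma}\label{lem:deformation}
Let $c>0$ and $K>(N(c+1))^{1/p}$. There is $\eta_0>0$ such that the following holds for all $\eta\in(0,\eta_0)$ and all large $n$. If $J_n$ has no critical point in
\[
\mathcal B:=\{z\,:\,\|z\|_{(n)}\le K+2,\ |J_n(z)-c|\le2\eta\},
\]
then there is a continuous map $\zeta:[0,1]\times W^{1,p}(D_n)\to W^{1,p}(D_n)$ such that
\begin{itemize}
\item[(i)] $\zeta(0,z)=z$, and $J_n(\zeta(\cdot,z))$ is nonincreasing for every $z$;
\item[(ii)] $J_n(\zeta(1,z))\le c-\eta$ whenever $\|z\|_{(n)}\le K$ and $J_n(z)\le c+\eta$.
\end{itemize}
\end{lemma}
\begin{proof}
By Lemma \ref{lem:pohozaev} and the choice of $K$, there is $\alpha>0$ such that, for all large $n$,
\begin{equation}\label{eq:shell}
\|J_n'(z)\|_*\ge\alpha\qquad\mbox{if }K\le\|z\|_{(n)}\le K+1\mbox{ and }J_n(z)\le c+1.
\end{equation}
Let $\eta_0=\min\{\alpha/4,1\}$. For fixed $n$, bounded Palais--Smale sequences of $J_n$ are relatively compact, because $f_n$ is bounded. So $\|J_n'\|_*\ge\alpha_n$ in $\mathcal B$ for some $\alpha_n>0$.

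On the set of regular points, take a locally Lipschitz vector field $Y$ with $\|Y\|_{(n)}\le1$ and $J_n'[Y]\ge\frac12\|J_n'\|_*$. Take a locally Lipschitz cut-off $0\le\chi\le1$, supported in $\mathcal B$ and equal to $1$ where $\|z\|_{(n)}\le K+1$ and $|J_n-c|\le\eta$. The flow of $-\chi Y$ is global and does not increase $J_n$.

Consider a trajectory that starts from a point as in (ii) and stays above the level $c-\eta$ up to time $T$. To reach the norm $K+1$, it would have to spend at least one unit of time in the shell \eqref{eq:shell}. It would then lose an energy $\alpha/2>2\eta$, which is impossible. So it stays in $\{\chi=1\}$, and $T\alpha_n/2\le2\eta$. We obtain $\zeta$ by running the flow up to time $5\eta/\alpha_n$.
\end{proof}

We end this section by showing that critical points of bounded norm do not reach the truncation.

\begin{lemma}\label{lem:inactive}
For every $K>0$ there is $\delta_K>0$ with the following property. If $\delta\le\delta_K$ and $z_n$ are critical points of $J_n$ with $\|z_n\|_{(n)}\le K+2$, then $\liminf_n\operatorname{ess\,inf}z_n\ge0$.
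\end{lemma}
\begin{proof}
Fix $L>0$ and let $y=-z_n$. For $n$ large we have $|\bar z_n|\le L/2$. By \eqref{eq:ext}, $\|(y-L)^+\|_{p^*}\le C(K+2)$, and $|\{y>L\}|$ is bounded, hence at most $|D_n|/2$. Functions vanishing on half of $D_n$ satisfy $\|\varphi\|_{p^*}\le C\|\nabla\varphi\|_p$ with $C=C(\Omega,p)$. Testing the equation with $(y-l)^+$ and using \eqref{eq:f}, we get
\[
\|(y-l)^+\|_{p^*}^p\le C\delta^{2-p^*}\int_{\{y>l\}}y^{p^*}dx\qquad\mbox{for }l\ge L.
\]
The constants do not depend on $n$, $\delta$ or $L$. Since $p^*<2$, Lemma \ref{lem:DG} applies with $r=p^*$ once $\delta$ is small in terms of $K$. It gives $z_n\ge-2L$ for $n$ large, and $L$ is arbitrary.
\end{proof}

\section{Existence of solutions with dips}\label{sec:dips}

Fix an integer $k\ge1$. We shall construct a family of functions with $k$ peaks on which $J_n\le kE+o(1)$, and show that it is linked with a set on which $J_n\ge kE-o(1)$.

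Let $Z$ and $r_0$ be as in Lemma \ref{lem:Z}, and fix $L>2r_0$ such that
\begin{equation}\label{eq:L}
Z\big((L-r_0)/2\big)<Z(2r_0).
\end{equation}
Let $\mathcal M_n$ be the set of pairs $\mathbf m=(\{(x_1,t_1),\dots,(x_k,t_k)\},s)$, where the $k$ points are \emph{unordered}, such that $x_i\in D_n$ and
\begin{equation}\label{eq:config}
\dist(x_i,\partial D_n)>L,\qquad|x_i-x_j|>L\ \ (i\ne j),\qquad\tfrac12<t_i<2,\qquad|s|<1.
\end{equation}
The $k$-point subsets of $\R^{N+1}$ form a manifold, and $\mathcal M_n$ is a relatively compact open subset of its product with $\R$. Its dimension is $k(N+1)+1$. On $\partial\mathcal M_n$, at least one of the inequalities \eqref{eq:config} becomes an equality. We define a continuous map $\gamma_n:\overline{\mathcal M}_n\to W^{1,p}(D_n)$ by
\[
\gamma_n(\mathbf m):=\max_{1\le i\le k}Z_{t_i}(\cdot-x_i)+s|D_n|^{-1/2}.
\]
Uniformly on $\overline{\mathcal M}_n$,
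\begin{equation}\label{eq:gammanorm}
\|\nabla\gamma_n(\mathbf m)\|_p^p\le2^{N-p}kM,\qquad\tau(\gamma_n(\mathbf m))=s+o(1).
\end{equation}

\begin{lemma}\label{lem:upper}
There is $\eta_1>0$ such that
\[
\max_{\overline{\mathcal M}_n}J_n\circ\gamma_n\le kE+o(1),\qquad\max_{\partial\mathcal M_n}J_n\circ\gamma_n\le kE-\eta_1+o(1).
\]
\end{lemma}
\begin{proof}
Divide $D_n$ into disjoint measurable sets $A_i$ on which the $i$-th function realizes the maximum. By \eqref{eq:L}, $B_{r_0}(x_i)\subset A_i$. Lemmas \ref{lem:Z} and \ref{lem:split} give, uniformly in $\mathbf m$,
\[
J_n(\gamma_n(\mathbf m))=\sum_{i=1}^k\psi(t_i^{N-p}M)-\sum_{i=1}^k\int_{\R^N\setminus A_i}e_{t_i}(x-x_i)\,dx-\frac{s^2}2+o(1).
\]
The integrands are positive and $\psi\le E$, which proves the first inequality.

If $|s|=1$ or $t_i\in\{\frac12,2\}$, the energy drops by a fixed amount. If $|x_i-x_j|=L$, the complement of $A_i$ contains $B_{r_0}(x_j)$. If $\dist(x_i,\partial D_n)=L$ and $n$ is large, it contains a unit ball that touches $D_n$ from outside at a point nearest to $x_i$. In both cases it contains a unit ball inside $\{r_0\le|x-x_i|\le2L\}$, where $e_{t_i}(x-x_i)$ is bounded below by a positive constant.
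\end{proof}

Next, fix points $a_1,\dots,a_k$ and $\varrho>0$ such that the balls $B_{3\varrho}(a_i)$ have disjoint closures contained in $\Omega$. Let $\chi_i\in C_c^\infty(B_{2\varrho}(a_i))$ satisfy $0\le\chi_i\le1$ and $\chi_i=1$ in $B_\varrho(a_i)$. On $W^{1,p}(D_n)$ we consider the continuous maps
\begin{align*}
\Psi(z)&:=\bigg(\tau(z),\ \Big(\int\chi_i\,d\omega_z-M,\ \int(\xi-a_i)\chi_i\,d\omega_z\Big)_{1\le i\le k}\bigg)\in\R^{k(N+1)+1},\\
\Theta(z)&:=\int\min_i|\xi-a_i|\,d\omega_z(\xi).
\end{align*}

\begin{lemma}\label{lem:barrier}
There are $\rho,\eta_2>0$ such that, for $n$ large,
\begin{itemize}
\item[(i)] $J_n\ge kE-o(1)$ uniformly on $\mathcal S_n:=\{\Psi=0,\ \Theta\le\rho\}$;
\item[(ii)] $J_n\ge kE+\eta_2$ on $\mathcal S_n\cap\{\Theta=\rho\}$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $z_n\in\mathcal S_n$ along a subsequence. Then $\tau(z_n)=0$ and $\|\nabla z_n\|_p^p\le kM+\rho/\varrho$. So we may assume that $\omega_{z_n}\rightharpoonup\omega$, and the constraints pass to the limit. Let $M_i=\omega(B_\varrho(a_i))$, and let $M_0$ be the mass of $\omega$ outside these balls. Then $M_0\le\rho/\varrho$ and $0\le M-M_i\le M_0$. Using Lemma \ref{lem:lower} and $\psi'(M)=0$, we find
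\begin{align*}
\liminf_{n\to\infty}J_n(z_n)&\ge\sum_{i=1}^k\Big(\frac{M_i}p-V\!\!\sum_{\xi\in B_\varrho(a_i)}\!\!\omega(\{\xi\})^\theta\Big)+\frac{M_0}p-2^{\theta-1}VM_0^\theta\\
&\ge kE-CM_0^2+\frac{M_0}p-CM_0^\theta\ \ge\ kE+\frac{M_0}{2p},
\end{align*}
provided that $\rho$ is small. This proves (i).

Suppose that the lower limit equals $kE$. Then $M_0=0$ and $M_i=M$. By the first line, $\omega$ consists of a single atom in each $B_\varrho(a_i)$. The constraint $\int(\xi-a_i)\chi_i\,d\omega=0$ places this atom at $a_i$. Hence $\Theta(z_n)\to0$, which is incompatible with $\Theta(z_n)=\rho$. This proves (ii).
\end{proof}

The manifold $\mathcal M_n$ need not be orientable, so we use the Brouwer degree modulo $2$, denoted by $\deg_2$.

\begin{lemma}\label{lem:degree}
For $n$ large, the zeros of $\Psi\circ\gamma_n$ in $\mathcal M_n$ form a compact subset of the open set $\mathcal O:=\{\mathbf m\in\mathcal M_n:\Theta(\gamma_n(\mathbf m))<\rho\}$, and $\deg_2(\Psi\circ\gamma_n,\mathcal O,0)=1$.
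\end{lemma}
\begin{proof}
Write $\xi_j=x_j/R_n$. If $B_{3\varrho}(a_i)$ contains none of the $\xi_j$, then
\[
\int\chi_i\,d\omega_{\gamma_n(\mathbf m)}\le\sum_j\int_{\{|x|\ge\varrho R_n\}}|\nabla Z_{t_j}|^pdx=o(1).
\]
So, for $n$ large, all zeros lie in the set $\mathcal Q$ where each of the $k$ balls contains exactly one point. We label the points accordingly. This identifies $\mathcal Q$ with the fixed set $\prod_i\big(B_{3\varrho}(a_i)\times(\frac12,2)\big)\times(-1,1)$.

On $\overline{\mathcal Q}$, the distances of the $x_i$ from each other and from $\partial D_n$ tend to infinity. Hence the set $A_i$ in the proof of Lemma \ref{lem:upper} contains a ball centered at $x_i$ whose radius tends to infinity. It follows that $\int\varphi\,d\omega_{\gamma_n(\mathbf m)}\to M\sum_it_i^{N-p}\varphi(\xi_i)$ uniformly on $\overline{\mathcal Q}$, for each $\varphi\in C(\bar\Omega)$. Thus $\Psi\circ\gamma_n$ converges uniformly to
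\[
\Big(s,\ \big(M(t_i^{N-p}\chi_i(\xi_i)-1),\ Mt_i^{N-p}\chi_i(\xi_i)(\xi_i-a_i)\big)_{1\le i\le k}\Big).
\]
The only zero of this map in $\overline{\mathcal Q}$ is $s=0$, $t_i=1$, $\xi_i=a_i$, and it is nondegenerate. So $\deg_2(\Psi\circ\gamma_n,\mathcal Q,0)=1$ for $n$ large. The zeros of $\Psi\circ\gamma_n$ converge to that point, so $\Theta\circ\gamma_n\to0$ on them. We conclude by excision.
\end{proof}

\begin{proposition}\label{prop:dips}
Let $p<p_N$, let $(\mu_n,g_n)$ be admissible, and let $c\in\{E/2,E,2E,3E,\dots\}$. For $n$ large, \eqref{eq:Pn} has a nonconstant solution $v_n$ such that, with $G_n(s):=\int_0^sg_n$,
\begin{equation}\label{eq:energy}
\mu_n^{N/p-1}\int_\Omega\left(\frac{|\nabla v_n|^p}p-\mu_nG_n(v_n)\right)dx\to c.
\end{equation}
Moreover, $\limsup\operatorname{ess\,sup}v_n\le0$, $\limsup\operatorname{ess\,inf}v_n<0$, and $|\{v_n<-\eps\}|=O(\mu_n^{-N/p})$ for every $\eps>0$. If $\Omega$ is a ball and $c=E/2$, then $v_n$ is nonradial.
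\end{proposition}
\begin{proof}
\emph{Step 1: critical points near $c=kE$.} By \eqref{eq:gammanorm} we can fix $K>(N(c+1))^{1/p}$, independent of $\delta$, such that $\|\gamma_n\|_{(n)}\le K$ for $n$ large. We then fix $\delta\le\delta_K$ as in Lemma \ref{lem:inactive}. Let $0<\eta<\min\{\eta_0,\eta_1,\eta_2\}$. By Lemmas \ref{lem:upper} and \ref{lem:barrier}, for $n$ large,
\begin{equation}\label{eq:link}
\max_{\partial\mathcal M_n}J_n\circ\gamma_n\le c-\eta<\inf_{\mathcal S_n}J_n,\qquad
\max_{\overline{\mathcal M}_n}J_n\circ\gamma_n\le c+\eta<\inf_{\mathcal S_n\cap\{\Theta=\rho\}}J_n.
\end{equation}

Suppose that $J_n$ has no critical point in the set $\mathcal B$ of Lemma \ref{lem:deformation}. For $r\in[0,1]$, let
\[
\gamma^r:=\zeta(r,\gamma_n),\qquad\mathcal O^r:=\{\mathbf m\in\mathcal M_n:\Theta(\gamma^r(\mathbf m))<\rho\}.
\]
The set of $(r,\mathbf m)\in[0,1]\times\overline{\mathcal M}_n$ with $\gamma^r(\mathbf m)\in\mathcal S_n$ is compact. Since $\zeta$ does not increase $J_n$, \eqref{eq:link} shows that its points satisfy $\mathbf m\notin\partial\mathcal M_n$ and $\Theta(\gamma^r(\mathbf m))<\rho$. It therefore coincides with the zero set of $(r,\mathbf m)\mapsto\Psi(\gamma^r(\mathbf m))$ in the relatively open set $\bigcup_r\{r\}\times\mathcal O^r$. By homotopy invariance, $\deg_2(\Psi\circ\gamma^r,\mathcal O^r,0)$ does not depend on $r$.

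For $r=0$ this degree is $1$, by Lemma \ref{lem:degree}. For $r=1$ it is $0$, because $J_n\circ\gamma^1\le c-\eta$ and so $\gamma^1$ does not meet $\mathcal S_n$. This is a contradiction. As $\eta$ is arbitrarily small, a diagonal argument gives, for all large $n$, functions $z_n$ with
\begin{equation}\label{eq:zn}
J_n'(z_n)=0,\qquad\|z_n\|_{(n)}\le K+2,\qquad J_n(z_n)\to c.
\end{equation}

\emph{Step 2: critical points near $c=E/2$.} Fix $\xi_0\in\partial\Omega$. For $(t,s)\in[\frac12,2]\times[-1,1]$, we now take
\[
\gamma_n(t,s):=Z_t(\cdot-R_n\xi_0)+s|D_n|^{-1/2},\qquad\Psi(z):=\Big(\|\nabla z\|_p^p-\frac M2,\ \tau(z)\Big).
\]
Since $D_n-R_n\xi_0$ tends to a half-space with the origin on its boundary, we have, uniformly,
\[
J_n\circ\gamma_n\to\frac12\psi(t^{N-p}M)-\frac{s^2}2,\qquad\Psi\circ\gamma_n\to\Big(\frac M2(t^{N-p}-1),\ s\Big).
\]
On $\mathcal S_n:=\{\Psi=0\}$, Lemma \ref{lem:lower} gives
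\[
J_n\ge\frac M{2p}-2^{\theta-1}V\Big(\frac M2\Big)^\theta-o(1)=\frac E2-o(1).
\]
The argument of Step 1, with $\mathcal O^r$ equal to the open rectangle for all $r$, yields \eqref{eq:zn} again.
\smallskip

\emph{Step 3: properties of the solutions.} By Lemma \ref{lem:inactive}, $z_n\ge-o(1)$. In particular $z_n\ge-\delta$ for $n$ large, so $v_n:=-z_n(R_n\,\cdot)$ solves \eqref{eq:Pn}. The quantity in \eqref{eq:energy} is $J_n(z_n)$. Since $F_n\ge0$, we have $\|\nabla z_n\|_p^p\ge pJ_n(z_n)\to pc$, so $v_n$ is nonconstant. The measure estimate follows from \eqref{eq:ext}, because $\bar z_n\to0$.

Testing the equation with $w_n=z_n-\bar z_n$, and using \eqref{eq:f} and Lemma \ref{lem:split}, we get
\[
pc-o(1)\le\int_{D_n}f_n(z_n)w_n\,dx\le C\int_{D_n}\Gamma(w_n)\,dx+o(1).
\]
By \eqref{eq:profiles} with $P=\Gamma$, every subsequence has a profile $W$ that does not vanish identically in $\HH$. There $W\ge0$, because $z_n\ge-o(1)$. Hence $\liminf\operatorname{ess\,sup}z_n>0$.

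Finally, let $c=E/2$ and let $m$ be the mass of such a profile. It is positive, since $W\in L^{p^*}$. By Lemma \ref{lem:pohozaev}, $m\le NE/2=M/2$. If $\HH=\R^N$, then $m/p^*\le Vm^\theta$ by Lemma \ref{lem:pohozaev} and \eqref{eq:V}, so $m\ge M$ by \eqref{eq:ME}. Thus $\HH$ is a half-space. Consequently, a ball of fixed radius at bounded distance from $\partial D_n$ carries at least $m/2$ of the integral of $|\nabla z_n|^p$. If $D_n$ is a ball, the number of disjoint rotated copies of this small ball tends to infinity. So the $z_n$ cannot be radial along any subsequence, as $\|\nabla z_n\|_p$ is bounded.
\end{proof}

\section{Solutions of the original problem}\label{sec:proofs}

We begin with a lower bound. Let $v$ be a nonconstant solution of \eqref{eq:Pn}, and suppose that $g_n=0$ in $(-\infty,-l]$. Testing with $(v+l)^-$ shows that this function is constant. It must vanish, since $v$ is nonconstant. Hence $v\ge-l$.

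In particular, let $g_n=\mathsf g_q$ and $s_0=1/2$. Then $u=1+v/q$ satisfies $0\le u\le1+1/q$ and solves the equation and the boundary condition in \eqref{eq:P}. It is of class $C^{1,\alpha}(\bar\Omega)$ by \cite{Lieberman}. Since $\Delta_pu\le\lambda u^{p-1}$, it is positive by the strong maximum principle \cite{Vazquez}. So $u$ is a nonconstant solution of \eqref{eq:P}.

\begin{proof}[$\bullet$ Proof of Theorems \ref{thm:main} and \ref{thm:ball}]
Suppose that no constant $\Lambda$ exists. Then there is a sequence $(\lambda_n,q_n)$ with $\mu_n\to\infty$ along which the conclusion fails. By Lemma \ref{lem:gq}, a subsequence of $(\mu_n,\mathsf g_{q_n})$ is admissible. If $p\ge p_N$, this contradicts Proposition \ref{prop:small}. If $p<p_N$, it contradicts Proposition \ref{prop:dips}. For Theorem \ref{thm:ball} we take $c=E/2$. For Theorem \ref{thm:main} we take $c=E,\dots,kE$, and the corresponding solutions are distinct for $n$ large by \eqref{eq:energy}.

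It remains to prove the second part of Theorem \ref{thm:main}. Let $u\le1+1/q$ solve \eqref{eq:P} and let $v=q(u-1)$. By Lemma \ref{lem:gq},
\[
(\mathsf g_q(s)-\mathsf g_q(s'))(s-s')\le C\min\{|s-s'|^2,|s-s'|\}\le C|s-s'|^p
\]
for $s,s'\in(-q,1]$. Testing with $v-\bar v$ and using Poincar\'e's inequality, we obtain
\[
\|\nabla v\|_p^p=\mu\int_\Omega(\mathsf g_q(v)-\mathsf g_q(\bar v))(v-\bar v)\,dx\le C(\Omega,p)\,\mu\,\|\nabla v\|_p^p.
\]
Hence $v$ is constant if $\mu<1/C(\Omega,p)$.
\end{proof}

\begin{proof}[$\bullet$ Proof of Theorem \ref{thm:shape}]
Pass to a subsequence for which $(\mu_n,\mathsf g_{q_n})$ is admissible, and recall that $v_n=q_n(u_n-1)$. Part (i) is contained in Proposition \ref{prop:small}. Part (ii) follows from Proposition \ref{prop:dips} and two observations. The integral in \eqref{eq:energy} equals $q_n^p(I(u_n)-I(1))$. Also $\max u_n\ge1$, because $\int_\Omega(u_n^{q_n-1}-u_n^{p-1})\,dx=0$.
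\end{proof}

\begin{proof}[$\bullet$ Proof of Theorem \ref{thm:general}]
Let $g(s)=\mathfrak f(b+s)/\mathfrak f'(b)$ for $s\ge a-b$, and $g(s)=0$ for $s<a-b$. For any $\lambda_n\to\infty$, the sequence $(\lambda_n\mathfrak f'(b),g)$ is admissible with some $s_0\le\eps$. Propositions \ref{prop:small} and \ref{prop:dips} give $k$ nonconstant solutions $v$ of \eqref{eq:Pn} for $n$ large. By the lower bound above, $a-b\le v\le\eps$. The functions $u=b+v$ are the required solutions.
\end{proof}

\end{document}
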